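# Generic simple polyhedra are determined by their distance distribution among all polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Hara proved that two generic planar polygons with the same interpoint distance distribution are congruent. He left open whether a generic polygon can share this distribution with a nongeneric one. We prove that, in every dimension $d\ge2$, a simple polyhedron satisfying an explicit genericity condition is determined among all polyhedra. In the plane this covers almost every polygonal region, with holes and several components allowed. We also prove that almost every convex 3-polytope of each combinatorial type is determined among all convex polytopes. The key step needs no genericity: the distribution determines the number of vertices of a polygon and the number of flags of a convex polytope.

## 1. Introduction

The *distance distribution* of a compact set $Q\subset\mathbb R^d$, $d\ge 2$, is
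$$\Psi_Q(r)=\int_Q\int_Q\mathbf 1_{\{|x-y|\le r\}}\,dx\,dy .$$
For convex bodies it is equivalent to the chord length distribution [S]. Blaschke asked whether it determines the body.

**Previous results.** Mallows and Clark [MC] found noncongruent convex polygons with the same distribution. Gates [G] treated triangles and convex quadrilaterals, and Waksman [W] a generic class of convex polygons. The strongest result I know is that of O'Hara [O]: two polygons, not necessarily convex, with the same $\Psi$ are congruent if *both* are generic. His genericity conditions include the following.

- There is no nontrivial $\{0,\pm1\}$-relation among the vertex distances and the interior heights (distances from a vertex to a side, with the foot inside the side).
- The numbers $|\tan\theta_i|$ are distinct, where $\theta_i$ are the exterior angles.

In dimension 3, Ciccariello [C] computed the form of the chord length distribution of a polyhedron. Bianchi [Bi] proved uniqueness for convex polytopes from the full covariogram, which retains directions. I know of no earlier generic uniqueness theorem for $\Psi$ when $d\ge3$.

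**New results.** A *polyhedron* is any nonempty finite union of $d$-simplices in $\mathbb R^d$. A *polygonal region* is a planar polyhedron bounded by disjoint simple closed curves. It is a *polygon* if there is only one curve.

Section 2 defines *vertices*, *edge lines* and *simple* for arbitrary polyhedra. For convex polytopes these have their usual meaning, an edge line being the line spanned by an edge. Every polygonal region is simple, with its usual vertices and edge lines.

**Theorem 1.** *For every polyhedron $Q$, the function $\Psi_Q$ determines the flag number $M(Q)$ defined in Section 2. In particular it determines the number of vertices of a polygonal region, the number of edges of a convex 3-polytope, and the number of complete flags of a convex $d$-polytope.*

A *height* is the distance from a vertex $w$ to an edge line $\ell\not\ni w$. Call a simple or convex polyhedron *generic* if the following hold.

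- **(G1)** Each edge line contains only two vertices. The vertex distances and the heights, taken together, are pairwise distinct.
- **(G2)** The perpendicular $z$ from a vertex $w$ to an edge line $\ell\not\ni w$ is orthogonal to no other edge line.
- **(G3)** For such $z$, with $\ell=v+\mathbb Ru$ and $v$ a vertex, the rational functions $R_w$ and $\operatorname{res}_uR_v$ of Section 2 do not vanish at $z$.

For simple polyhedra, (G3) follows from (G2). Condition (G1) excludes parallel edge lines, since these give equal heights. So **in the plane genericity is just (G1)**.

Section 7 shows that genericity holds outside a proper algebraic set for polygonal regions and for simple convex polytopes. It is also dense in every combinatorial type of convex polytope.

**Theorem 2.** *Let $P\subset\mathbb R^d$ be a generic simple polyhedron and let $Q\subset \mathbb R^d$ be any polyhedron. If $\Psi_P=\Psi_Q$, then $P$ and $Q$ are congruent.*

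**Theorem 3.**

*(a) In any dimension, two generic convex polytopes with the same $\Psi$ are congruent.*

*(b) For every combinatorial type of convex 3-polytope, each realization outside a semialgebraic set of positive codimension is determined by $\Psi$, up to congruence, among all convex polytopes.*

*(c) A convex polygon satisfying (G1), or (H1) and (H2) below, is determined by $\Psi$, up to congruence, among all planar convex bodies.*

Condition (G1) needs neither of the two hypotheses of O'Hara listed above, but it involves all heights. The next theorem therefore treats his class directly. Its hypotheses follow from his.

**Theorem 4.** *Let $P$ be a polygon with side vectors $f_1,\dots,f_n$ such that*

- **(H1)** *the vertex distances are distinct and none is the sum of two others;*
- **(H2)** *the numbers $|\tan\theta_i|\in(0,\infty]$ are distinct.*

*Every polygon $Q$ with $\Psi_Q=\Psi_P$ is congruent to one with side vectors $\pm f_1,\dots,\pm f_n$, in this order. If $P$ is convex, or if no nonempty proper subset of the $f_i$ sums to zero, then $Q$ is congruent to $P$.*

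I do not settle the case of a nonconvex polygon in O'Hara's class that both violates (G1) and has such a zero-sum subset. For nonsimple convex polytopes with $d\ge4$, uniqueness is proved only within the generic class.

**Method.** As in [O], the data reveal vertex distances and heights. The difficulty is that a competitor might have many more vertices, whose contributions cancel.

This does happen for signed densities. If $a,b$ are commuting reflections, then $(1+a+b-ab)/2$ is a unitary operator commuting with radial convolutions. Hence $\frac12(\mathbf 1_P+\mathbf 1_{aP}+\mathbf 1_{bP}-\mathbf 1_{abP})$ has the same distance distribution as $P$. We exclude such cancellation for sets by extracting from $\Psi$ a sum of squares of integers.

For polyhedra we use only the function
$$\Theta_Q(\tau)=\int_Q\int_Qe^{-\tau^2|x-y|^2}dx\,dy=\int e^{-\tau^2r^2}\,d\Psi_Q(r),\qquad \tau>0 .$$

## 2. Vertices, edge lines and flags

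In Sections 2 and 4 the ambient space is any Euclidean space $V$ of dimension $d\ge1$. Write $\widehat G(\xi)=\int G(x)e^{\langle\xi,x\rangle}dx$.

The transform of the cone on a basis $u_1,\dots,u_d$ is the *simplicial fraction*
$$|\det(u_1,\dots,u_d)|\Big/\prod_i\langle-u_i,\xi\rangle .$$
Reversing one $u_i$ changes its sign. Let $\mathcal F(V)$ be the group of integer combinations of simplicial fractions. In dimension $0$, take $\mathcal F=\mathbb Z$, with simplicial fractions $\pm1$.

A full-dimensional pointed convex polyhedral cone $C$ has a transform $R_C\in\mathcal F(V)$, obtained by triangulating $C$ without new rays. Brion's theorem [Br] states that a convex polytope with tangent cones $v+C_v$ at its vertices has transform $\sum_vR_{C_v}e^{\langle\xi,v\rangle}$. Triangulating a polyhedron $Q$ therefore gives a finite sum
$$\widehat{\mathbf 1_Q}=\sum_vR_v(\xi)e^{\langle\xi,v\rangle},\qquad R_v\in\mathcal F(V).\tag{1}$$
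The $R_v$ are unique, since distinct exponentials are independent over the rational functions.

A *vertex* is a point $v$ with $R_v\neq0$. These are the algebraic vertices of [ABR]. The polyhedron is *simple* if $R_v$ is a simplicial fraction at every vertex.

For a unit vector $u$, put
$$\operatorname{res}_uR=(\langle u,\xi\rangle R)|_{u^\perp}.$$
For a simplicial fraction this vanishes unless $u$ is parallel to some $u_i$. In that case it is, up to sign, the fraction of the projections of the other $u_j$. Thus $\operatorname{res}_u$ maps $\mathcal F(V)$ to $\mathcal F(u^\perp)$.

Call $v+\mathbb Ru$ an *edge line at $v$* if $\operatorname{res}_uR_v\ne0$. The function (1) is entire. Taking its residue and using independence of exponentials on $u^\perp$ gives
$$\sum_{v\in\ell}\operatorname{res}_uR_v=0\qquad\text{for every line }\ell\text{ parallel to }u.\tag{2}$$
So every edge line is an edge line at two or more vertices.

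A *frame* is an ordered orthonormal basis $\mathbf e=(e_1,\dots,e_d)$, and $[\mathbf e]$ is its class under changes of signs. Put $\xi_i=\langle\xi,e_i\rangle$ and
$$\operatorname{Res}_{\mathbf e}=\operatorname{Res}_{\xi_d=0}\cdots\operatorname{Res}_{\xi_1=0}.$$
Such iterated residues are a standard tool; see [BV]. Define
$$m(v,\mathbf e)=\operatorname{Res}_{\mathbf e}R_v\in\mathbb Z,\qquad M(Q)=\sum_v\sum_{[\mathbf e]}m(v,\mathbf e)^2 .$$

**Convex polytopes.** If $-u$ spans an edge of $C$, the simplicial cones containing that edge project to a triangulation of the projection $C'$ of $C$ to $u^\perp$. Hence $\operatorname{res}_uR_C=R_{C'}$. If neither of $\pm u$ spans an edge, the residue is zero.

Attach to a flag of faces $\{v\}=F_0\subset\dots\subset F_d$ the frame in which $e_k$ is the outer normal of $F_{k-1}$ in $F_k$. By induction, $m(v,\mathbf e)=1$ for these frames, and $m(v,\mathbf e)=0$ outside their classes. So $M$ counts flags. For $d=3$ it is four times the number of edges.

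**Polygonal regions.** Put $T_\alpha=\tan(\alpha-\arg\xi)$. The convex sector running counterclockwise from direction $\alpha$ to direction $\beta$ has transform
$$(T_\beta-T_\alpha)/|\xi|^2.\tag{3}$$
This telescopes over adjacent sectors. So (3) gives $R_v$ at every corner, convex or not, and $R_v=0$ elsewhere. The region is therefore simple, and $M$ is twice its number of vertices.

**Lemma 5.** *If $0\neq R\in\mathcal F(V)$, then $\sum_{[\mathbf e]}(\operatorname{Res}_{\mathbf e}R)^2\ge d!$. Equality holds exactly for simplicial fractions.*

*Proof.* We use induction, dimension $0$ being trivial. In lowest terms,
$$R=N\Big/\prod_{i=1}^r\langle u_i,\xi\rangle$$
with pairwise nonparallel unit vectors $u_i$. Since $R$ is homogeneous of degree $-d$, we have $r\ge d$. Each $\operatorname{res}_{u_i}R$ is nonzero, so the sum is at least $r(d-1)!\ge d!$.

In case of equality, $r=d$, $N$ is constant, and some iterated residue is $\pm1$. A nonzero iterated residue forces the $u_i$ to span $V$. So $R$ is a multiple of a simplicial fraction, and the multiple is $\pm1$. Conversely, a simplicial cone has $d!$ flags. ∎

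## 3. An independent family of functions

For words with positive real letters, define $L(\varnothing)=1$ and
$$L(a_k,\dots,a_1)(\tau)=\int_0^\tau e^{-a_kt^2}L(a_{k-1},\dots,a_1)(t)\,dt .$$

**Lemma 6.** *The functions $\tau^je^{-a\tau^2}L(\mathbf a)$, for $j\in\mathbb Z$, $a\ge0$ and words $\mathbf a$, are linearly independent over $\mathbb R$.*

*Proof.* We follow the standard argument for iterated integrals; compare [DDMS]. Let $K$ be the field of fractions of the finite sums $\sum_a r_a(\tau)e^{-a\tau^2}$, with $r_a\in\mathbb R(\tau)$.

First we show that no $f\in K$ satisfies $f'=\sum_{a>0}c_ae^{-a\tau^2}$ with constants $c_a$ not all zero. Suppose $f=U_1/U_2$ does. Let $r_ie^{-\alpha_i\tau^2}$ be the term of $U_i$ with the largest $\alpha_i$. Put $r=r_1/r_2$ and $\delta=\alpha_1-\alpha_2$. Compare the largest exponents in
$$U_1'U_2-U_1U_2'=U_2^2\sum c_ae^{-a\tau^2}.$$
This gives $\delta>0$ and $r'-2\delta\tau r=c_\delta$, where $c_\delta$ may be zero. The equation shows that $r$ has no finite pole. But for a nonzero polynomial $r$ its left side has positive degree, a contradiction.

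Now suppose $\sum f_{\mathbf a}L(\mathbf a)=0$ is a nontrivial relation over $K$. Choose it with the least maximal word length $k$, and then with the fewest words of length $k$. Clearly $k\ge1$. Normalize the coefficient of one such word $(a_0,\mathbf b)$ to be $1$. Differentiation gives
$$\sum_{\mathbf a}\Big(f_{\mathbf a}'+\sum_af_{(a,\mathbf a)}e^{-a\tau^2}\Big)L(\mathbf a)=0 .$$
By minimality this relation is trivial. So the coefficients of the words of length $k$ are constants, and $f_{\mathbf b}'=-\sum_af_{(a,\mathbf b)}e^{-a\tau^2}$. This contradicts the first step.

Finally, the functions $\tau^je^{-a\tau^2}\in K$ are independent over $\mathbb R$. ∎

Let $\mathcal A$ be the space with this basis. The *level* of $\tau^je^{-a\tau^2}L(a_k,\dots,a_1)$ is $a+a_1+\dots+a_k$. Its *last letter* is $a_1$.

Define $L^\infty$ by the same recursion as $L$, with $-\int_\tau^\infty$ in place of $\int_0^\tau$. By Lemma 6, replacing $L$ by $L^\infty$ in each basis element defines a linear map $\Lambda$ from $\mathcal A$ to functions on $(0,\infty)$.

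## 4. Expansion of Gaussian integrals

Put $\gamma(x)=e^{-\tau^2|x|^2}$. Let $A$ be an affine subspace and $o_A$ its point nearest the origin. Every polynomial $p$ on $A$, with coefficients in $\mathbb R[\tau^{\pm1}]$, can be written as
$$p=c+\Delta_A\phi-2\tau^2\langle x-o_A,\nabla_A\phi\rangle.\tag{4}$$
Here $c=c_A(p)$ is independent of $x$ and unique. The polynomial $\phi=\phi_A(p)$ is unique up to an additive constant. Indeed, the operator applied to $\phi$ multiplies a form of degree $j$ in $x-o_A$ by $-2j\tau^2$, up to terms of lower degree. Equivalently,
$$p\gamma=c\gamma+\operatorname{div}_A(\gamma\nabla_A\phi).$$

Given a point $z$ and a frame $\mathbf e$, put
$$A_k=z+\operatorname{span}(e_1,\dots,e_k),\qquad s_k=\langle z,e_k\rangle,\qquad q_k=|o_{A_k}|^2=\sum_{j>k}s_j^2 .$$
Starting with $p_d=p$, define
$$c_k=c_{A_k}(p_k),\qquad p_{k-1}=\partial_{e_k}\phi_{A_k}(p_k)\big|_{A_{k-1}},$$
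so that $c_0=p_0$. Set
$$W_{z,\mathbf e}(p)=\sum_{k=0}^dc_k\,\tau^{-k}e^{-q_k\tau^2}\,s_k\cdots s_1\,L(s_k^2,\dots,s_1^2)\in\mathcal A,\tag{5}$$
omitting terms with $s_k\cdots s_1=0$. Every term has level $|z|^2$. Reversing one $e_j$ changes the sign of $W$.

For a rational function $R$ whose denominator is a product of real linear forms, define
$$J_{\mathbf e}(x)=\operatorname{Res}_{\mathbf e}\big(R(\xi)e^{\langle\xi,z-x\rangle}\big),\qquad S(z,R)=\sum_{[\mathbf e]}W_{z,\mathbf e}(J_{\mathbf e}).\tag{6}$$
Each $J_{\mathbf e}$ is a polynomial. It vanishes unless every $\operatorname{span}(e_1,\dots,e_k)$ is spanned by vectors from the denominator, so the sum is finite. The summands do not depend on the signs of the $e_j$.

The element $S(z,R)$ is linear in $R$ and has level $|z|^2$. It is unchanged when one orthogonal map is applied to both $z$ and $R$.

**Proposition 7.** *Let $G=\sum_jp_j\mathbf 1_{\Pi_j}$ be a finite sum, with real polynomials $p_j$ and full-dimensional sets $\Pi_j$.*

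*(a) If the $\Pi_j$ are convex polytopes and $\widehat G=\sum_zR_ze^{\langle\xi,z\rangle}$ with rational $R_z$, then $\int G\gamma=\sum_zS(z,R_z)$.*

*(b) Suppose $\Pi_j=z+C_j$, where the $C_j$ are convex polyhedral cones with $\langle z,\cdot\rangle>0$ on $C_j\setminus\{0\}$. If $\widehat G=Re^{\langle\xi,z\rangle}$ near $\xi=-z$, then $\int G\gamma=\Lambda S(z,R)$.*

*Proof.* By linearity, take $G=p\mathbf 1_\Pi$. At a vertex $z$ with tangent cone $z+C$, the relevant term of $\widehat G$ is $p(\partial_\xi)(R_Ce^{\langle\xi,z\rangle})$. Iterated residues annihilate derivatives, and $R_C$ has at most a simple pole at each stage. Hence
$$J_{\mathbf e}(x)=p(x)\operatorname{Res}_{\mathbf e}\big(R_Ce^{\langle\xi,z-x\rangle}\big)=p(x)\operatorname{Res}_{\mathbf e}R_C .$$
It remains to show that $\int_\Pi p\gamma$ is the sum of $W_{z,\mathbf e}(p)$, respectively $\Lambda W_{z,\mathbf e}(p)$, over the flags of $\Pi$.

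Repeated use of (4) and the divergence theorem gives
$$\int_\Pi p\gamma=\sum_{k=0}^d\ \sum_{F_k\subset\dots\subset F_d=\Pi}c_k\int_{F_k}\gamma .$$
For a $k$-face $F$, let $o_F=o_{\operatorname{aff}F}$ and
$$N_F(\tau)=\tau^k\int_Fe^{-\tau^2|x-o_F|^2}dx .$$
Then $\int_F\gamma=\tau^{-k}e^{-|o_F|^2\tau^2}N_F$, and $N_F=1$ for a vertex. The divergence theorem for the field $(x-o_F)e^{-\tau^2|x-o_F|^2}$ gives
$$\frac{dN_F}{d\tau}=\sum_{F'}s\,e^{-s^2\tau^2}N_{F'} .$$
Here $F'$ runs over the facets of $F$, and $s=\langle x,\nu\rangle$ for $x\in F'$ and the outer normal $\nu$ of $F'$ in $F$.

In case (a), integrate from $N_F(0)=0$, valid for $k\geq1$. This yields (5).

In case (b), $|x|\ge|z|>|o_F|$ on every face $F$ of positive dimension. So $o_F\notin F$ and $N_F(\infty)=0$. Integrating from infinity yields (5) with $L^\infty$ in place of $L$. ∎

We use a standard fact about simplex splines and truncated powers [DP]. Push forward Lebesgue measure on a simplex or an orthant by a surjective linear map that is proper on it. The resulting density is polynomial on each cell of a finite polyhedral subdivision of the image. For an orthant the cells are cones.

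In particular, the density $g$ of the push-forward of Lebesgue measure on $Q\times Q$ under $(x,y)\mapsto x-y$ satisfies the hypothesis of (a). Its transform is $\widehat{\mathbf 1_Q}(\xi)\widehat{\mathbf 1_Q}(-\xi)$, and $R_w(-\xi)=(-1)^dR_w(\xi)$. Therefore
$$\Theta_Q=(-1)^d\sum_{v,w}S(v-w,R_vR_w),\tag{7}$$
where the sum is over ordered pairs of vertices.

**Lemma 8.** *Let $R$ be a linear combination of fractions $1/\prod_{i=1}^r\langle u_i,\xi\rangle$, with $r$ fixed. Suppose that in each fraction the $u_i$ span $V$ and $\langle u_i,z\rangle\ne0$ for all $i$. If $R(z)\neq0$, then $S(z,R)\ne0$.*

*Proof.* Consider one fraction $R_0$. After changing signs, assume $\langle u_i,z\rangle>0$. Apply Proposition 7(b) to the push-forward of the orthant under $t\mapsto z+\sum t_iu_i$. It gives
$$\Lambda S(z,R_0)=(-1)^r\int_{[0,\infty)^r}e^{-\tau^2|z+\sum t_iu_i|^2}dt .$$
Rescale $t$ by $1/(2\tau^2)$ and use dominated convergence. Summing over the fractions, we get
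$$(-2\tau^2)^re^{|z|^2\tau^2}\Lambda S(z,R)\longrightarrow R(z)\qquad(\tau\to\infty).\qquad∎$$

## 5. Proof of Theorem 1

We compute the terms of (7) with empty word. The function $R_vR_w$ is homogeneous of degree $-2d$, so $J_{\mathbf e}$ has degree at most $d$. Inductively $\deg p_k\le k$. By (4), the degree $k$ part of $\phi_{A_k}(p_k)$ is $-1/(2k\tau^2)$ times that of $p_k$. Thus
$$c_0=\frac{(-1)^d}{2^dd!\,\tau^{2d}}\,\partial_{e_1}\cdots\partial_{e_d}J_{\mathbf e}
=\frac{\operatorname{Res}_{\mathbf e}(\xi_1\cdots\xi_dR_vR_w)}{2^dd!\,\tau^{2d}} .$$

The function $\xi_1R_vR_w$ has at most a simple pole along $\xi_1=0$, with residue $\operatorname{res}_{e_1}R_v\cdot\operatorname{res}_{e_1}R_w$. Iterating, the numerator above equals $m(v,\mathbf e)m(w,\mathbf e)$. So the empty-word part of $S(v-w,R_vR_w)$ is
$$\frac{e^{-|v-w|^2\tau^2}}{2^dd!\,\tau^{2d}}\sum_{[\mathbf e]}m(v,\mathbf e)m(w,\mathbf e).\tag{8}$$

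Only the pairs $v=w$ have level zero. The coefficient of the basis function $\tau^{-2d}$ in $\Theta_Q$ is therefore $(-1)^dM(Q)/(2^dd!)$. By Lemma 6, $\Theta_Q$ determines it. ∎

## 6. Proof of Theorem 2

For $h,s>0$, take the terms of $\Theta_Q$ of level $h^2+s^2$ with last letter $s^2$, and delete that letter. Call the result $D_Q(h,s)\in\mathcal A$. By Lemma 6 it depends only on $\Theta_Q$.

Fix a unit direction $u$ on each edge line. An *$(h,s)$-triple* consists of vertices $v,w$ and an edge line $\ell$ at $v$ such that
$$\operatorname{dist}(w,\ell)=h,\qquad |t|=s,\quad\text{where } t=\langle v-w,u\rangle .$$
Let $z=v-w-tu$ be the perpendicular from $w$ to $\ell$.

**Lemma 9.** *If $D_Q(h,s)\ne0$, then $Q$ has an $(h,s)$-triple. If $Q$ has no parallel edge lines, then*
$$D_Q(h,s)=\frac{2(-1)^d}{\tau}\sum_{(h,s)\text{-triples}}t\;S\big(z,\ \operatorname{res}_uR_v\cdot R_w|_{u^\perp}\big),\tag{9}$$
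*where $S$ is computed in the space $u^\perp$.*

*Proof.* A pair $(v,w)$ and a frame contribute to $D_Q(h,s)$ only if $|v-w|^2=h^2+s^2$, $|s_1|=s$, and $R_v$ or $R_w$ has a pole along $\xi_1=0$. This proves the first claim.

Suppose there are no parallel edge lines. Since $h>0$, only one of the two factors has that pole. The pairs $(v,w)$ and $(w,v)$ contribute equally, by the symmetry $x\mapsto-x$. So we may assume that the pole belongs to $R_v$ and $e_1=u$, at the cost of a factor $2$.

The pole is simple. Hence $J_{\mathbf e}$ is constant in the direction $u$. It is the polynomial (6) in $u^\perp$ for the point $z$, the function $\operatorname{res}_uR_v\cdot R_w|_{u^\perp}$ and the frame $(e_2,\dots,e_d)$. On subspaces parallel to $u$, equation (4) commutes with pullback from $u^\perp$. Deleting the last letter in (5) therefore leaves
$$t\,\tau^{-1}W_{z,(e_2,\dots,e_d)}(J_{\mathbf e}).$$
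Summing over frames gives (9). ∎

Now let $P$ be generic. Let $h=\operatorname{dist}(w,\ell)$ be a height. Let $v,v'$ be the vertices on $\ell$, with coordinates $t,t'$ as above. By (G1), the pair $(w,\ell)$ is the only one with height $h$, and $|t|,|t'|$ are distinct and nonzero.

The functions $R_v$ and $R_w$ are sums of simplicial fractions built from edge directions. So (G2) and (G3) allow us to apply Lemma 8 in $u^\perp$, with $r=2d-1$. Together with (9) and (2), this gives
$$D_P(h,|t|)=-\frac t{t'}\,D_P(h,|t'|)\ne0 .\tag{10}$$

For any distinct vertices $v,w$, some edge line at $v$ misses $w$. Hence (10) and Lemma 9 imply:

**(∗)** *If $P$ is generic and $\Theta_Q=\Theta_P$, then every vertex distance of $P$ is a vertex distance of $Q$, and every height of $P$ is a height of $Q$.*

**Proposition 10.** *Let $P$ be generic and $\Theta_Q=\Theta_P$. Suppose $Q$ has no more vertices and no more edge lines than $P$. Then some isometry maps the vertices and edge lines of $P$ onto those of $Q$.*

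*Proof.* Let $P$ have $n\geq 3$ vertices and $l$ edge lines. It has $\binom n2$ distinct vertex distances and $l(n-2)$ distinct heights. Every edge line of $Q$ contains at least two vertices. So (∗) forces the following.

- $Q$ has exactly $n$ vertices and $l$ edge lines.
- Each edge line of $Q$ contains exactly two vertices.
- $Q$ has the same vertex distances and heights as $P$, each occurring once.

In particular $Q$ has no parallel edge lines. Let $\sigma$ be the length-preserving bijection from vertex pairs of $P$ to vertex pairs of $Q$.

Take $w,\ell,v,v'$ as in (10). Let $(\tilde w,\tilde\ell)$ be the pair in $Q$ with height $h$. Let $\tilde v,\tilde v'$ be the vertices on $\tilde\ell$, with coordinates $\tilde t,\tilde t'$. By (10) and Lemma 9, we may label them so that $|\tilde t|=|t|$ and $|\tilde t'|=|t'|$.

Formulas (9) and (2) for $Q$, compared with (10), give $\tilde t/\tilde t'=t/t'$. Hence the triangles $wvv'$ and $\tilde w\tilde v\tilde v'$ are congruent. Call a vertex pair an *edge* if it spans an edge line. We have shown that $\sigma$ sends edges to edges, and sends each triangle containing an edge to a triangle.

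As in the work of Boutin and Kemper on point sets [BK], it remains to show that $\sigma$ comes from a map of vertices. Given $v$, choose edges $vv_1$ and $vv_2$. The triangle $vv_1v_2$ goes to a triangle $yy_1y_2$, with $\sigma(vv_i)=yy_i$.

For any other vertex $w$, the pair $\sigma(vw)$ meets both $yy_1$ and $yy_2$. It differs from $y_1y_2=\sigma(v_1v_2)$, so it contains $y$. Thus $\sigma$ maps the $n-1$ pairs containing $v$ onto the pairs containing $y$.

The map $v\mapsto y$ is therefore a bijection inducing $\sigma$. It preserves all distances, so it extends to an isometry. ∎

*Proof of Theorem 2.* Let $P$ have $n$ vertices. Theorem 1 gives $M(Q)=M(P)=d!\,n$. By (∗), $Q$ has at least $n$ vertices. By Lemma 5, it has exactly $n$ and is simple. By (2), it has at most $dn/2$ edge lines, which is the number that $P$ has.

By Proposition 10 we may assume that $P$ and $Q$ have the same vertices and edge lines. Simplicial fractions with the same poles agree up to sign, so $R_v^Q=\pm R_v^P$ for every $v$.

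The transform of $f=(\mathbf 1_P-\mathbf 1_Q)/2$ is thus a sum of some of the terms $R_v^Pe^{\langle\xi,v\rangle}$. Choose $\xi_0$ orthogonal to no edge line. Reverse generators, as in Lawrence's decomposition [L], so that all of them pair negatively with $\xi_0$. Near $\xi_0$, each term is then plus or minus the convergent transform of a translated cone.

By uniqueness of the Laplace transform, $f$ is integer-valued almost everywhere. Since $|f|\le1/2$, it vanishes almost everywhere. Hence $P=Q$. ∎

## 7. Abundance of generic polyhedra

**Lemma 11.** *Let $P$ be simple or convex, with only two vertices on each edge line. Place the origin off the edge lines, and let $\Phi(x)=Bx/(1+\langle c,x\rangle)$. Then $\Phi(P)$ is generic for all $(B,c)$ near $(I,0)$ outside a proper algebraic set.*

*Proof.* Triangulating $P$ shows that
$$R_{\Phi v}(\xi)=|\det D\Phi_v|\,R_v(D\Phi_v^{\mathsf T}\xi).$$
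So vertices, edge lines and simplicity are preserved. Genericity of $\Phi(P)$ is the nonvanishing of finitely many rational functions of $(B,c)$. We show that none is identically zero. For this we may use arbitrary parameter values.

*Condition (G1).* Take $B=I$. Let the hyperplane $H_c=\{1+\langle c,\cdot\rangle=0\}$, which is sent to infinity, tend to one containing exactly one vertex $x$. The distances $|x-w|$ and heights $\operatorname{dist}(x,\ell)$, measured after applying $\Phi$, tend to infinity. All other distances and heights stay bounded.

This distinguishes any two of the quantities in (G1), except two heights $\operatorname{dist}(w,\ell)$ and $\operatorname{dist}(w,\ell')$ from the same vertex. For these, let $H_c$ tend to a hyperplane containing $\ell$ and no vertex off $\ell$. The first height tends to infinity and the second stays bounded.

*Conditions (G2) and (G3).* Fix $w$ and $\ell$, and first take $B=I$. The numerator of $R_w$ has finitely many linear factors, which correspond to finitely many lines through $w$. The line through $\Phi w$ parallel to $\Phi\ell$ is the image of the line joining $w$ to $\ell\cap H_c$, and this line varies with $c$.

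So we can choose a small $c$ for which the image of $P$ satisfies (G1) and $R_w|_{u^\perp}\not\equiv0$. From here on, $v$, $w$, $u$ and the functions $R$ refer to this image.

Now apply $B$. Let $z$ be the new perpendicular, and put $\zeta=B^{\mathsf T}z\in u^\perp$. The conditions become
$$\langle\zeta,u'\rangle\neq0\ \text{ for all other edge directions }u',\qquad R_w(\zeta)\ne0,\qquad(\operatorname{res}_uR_v)(\zeta)\ne0 .$$
Some $\zeta_0\in u^\perp$ satisfies them and has $\langle\zeta_0,v-w\rangle\ne0$. Choose an invertible $B$ with $B(v-w)\perp B(\zeta_0^\perp)$. Then $z=B(v-w)$, and $\zeta$ is a nonzero multiple of $\zeta_0$. ∎

Thus generic realizations are dense in every combinatorial type of convex polytope.

Polygonal regions are locally parametrized by their vertices, and simple convex polytopes by their facet hyperplanes. In both cases, genericity is the nonvanishing of finitely many rational functions of the parameters. By Lemma 11 none is identically zero. (For a polygonal region, first perturb it so that no three vertices are collinear.) So in both cases the generic set is open, dense and of full measure.

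## 8. Proof of Theorem 4

Let $v\ne w$ be vertices of a polygon. Put $b=|v-w|$ and $S_{vw}=S(v-w,R_vR_w)$. Measure directions from $v-w$, modulo $\pi$. We record three facts.

**(i)** By (8), the empty-word part of $S_{vw}$ detects the number of side directions common to $v$ and $w$. Indeed, the sum in (8) is $0$ or $\pm1$ when there are zero or one common directions. It is $\pm2$ when there are two, since then $R_w=\pm R_v$.

**(ii)** Let $e_1=(v-w)/b$ and $\mu=m(v,\mathbf e)m(w,\mathbf e)$. The coefficient of $\tau^{-3}L(b^2)$ in $S_{vw}$ is $\mu b^2/2$.

To see this, note that only this frame contributes. For it, $J_{\mathbf e}=\mu(x_1-b)x_2+\kappa x_2^2/2$ for some constant $\kappa$. Then (4) gives $p_1=\mu(2b-x_1)/(4\tau^2)$ and $c_1=\mu b/(2\tau^2)$.

**(iii)** Suppose $R_vR_w$ has a simple pole for a side direction $\alpha\not\equiv0,\pi/2$. Write its residue as $\kappa\xi_2^{-3}$ in the positively oriented frame with $e_1$ in direction $\alpha$. Put $(h,s)=(b|\sin\alpha|,b|\cos\alpha|)$.

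As in Lemma 9, this pole of $S_{vw}$ contributes $s_1\tau^{-1}\kappa\,S(s_2,\xi^{-3})$ to $D(h,s)$. The last factor is odd in $s_2$, and is nonzero by Lemma 8. So the contribution is $\kappa\operatorname{sgn}(\tan\alpha)$ times a nonzero function depending only on $(h,s)$.

*Step 1: distances and sides.* By (H1), no three vertices of $P$ are collinear. We claim that $S_{vw}\ne0$ for every pair in $P$.

If $v$ and $w$ have a common side direction, use (i). Otherwise there are four simple poles, none with direction $0$. If none has direction $\pi/2$, use Lemma 8. If one has direction $\pi/2$, then one of the other three has a value of $|\tan\alpha|$ shared with no other pole, and (iii) applies.

By Theorem 1, $Q$ has $n$ vertices. Comparing levels in (7), it has the same vertex distances as $P$. So it satisfies (H1), and pairs of equal length have equal $S_{vw}$. By (ii), sides correspond to sides.

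*Step 2: angles.* Consider a side whose neighbours have directions $\alpha$ and $\beta$. By (3),
$$R_vR_w=-(T_\alpha-T_0)(T_\beta-T_0)/|\xi|^4 .$$
If $\alpha\not\equiv\beta$, the pole for $\alpha$ has
$$\kappa=\cot(\alpha-\beta)-\cot\alpha\ne0.\tag{11}$$

For the $i$th side of $P$, we have $\{\alpha,\beta\}=\{-\theta_{i-1},\theta_i\}$. Let $\alpha',\beta'$ belong to the corresponding side of $Q$. By (H2) and (i), $\alpha'\not\equiv\beta'$. If $\alpha'\equiv-\beta'$, the two contributions in (iii) are equal and do not cancel. Hence corresponding sides have the same set of finite values of $|\tan|$.

Each such value occurs on only two sides of $P$. If $|\tan\alpha'|=|\tan\beta'|$, this value would occur on three consecutive sides of $Q$. So $|\tan\alpha'|\ne|\tan\beta'|$.

Label the directions so that $\alpha\not\equiv\pi/2$ and $\alpha'\equiv\pm\alpha$. Now (iii) and (11) give $(\alpha',\beta')\equiv\pm(\alpha,\beta)$.

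*Step 3: assembly.* Adjacent sides of $Q$ share a value of $|\tan|$. By (H2), they correspond to adjacent sides of $P$. Label $Q$ accordingly. Its exterior angles then satisfy
$$(\theta'_{i-1},\theta'_i)\equiv\pm(\theta_{i-1},\theta_i)\pmod\pi .$$
The signs for consecutive $i$ agree unless the common angle is a right angle. There is at most one right angle, so all the signs agree. After an isometry, $Q$ has side vectors $\varepsilon_if_i$ with $\varepsilon_i=\pm1$.

If all $\varepsilon_i$ are equal, $Q$ is congruent to $P$. Otherwise, the $f_i$ with $\varepsilon_i=-1$ form a nonempty proper subset with sum zero.

Finally, suppose $P$ is convex, with $\theta_i\in(0,\pi)$, and that the cyclic sequence $\varepsilon_i$ has $k>0$ sign changes. At these vertices $\theta_i'=\theta_i-\pi$, and elsewhere $\theta_i'=\theta_i$. Since $\sum\theta_i'=\pm2\pi$, we get $k=4$.

Let $g_1,\dots,g_4$ be the vectors joining these four vertices of $P$ cyclically. Both polygons close up, so
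$$g_1+g_2+g_3+g_4=0=g_1-g_2+g_3-g_4 .$$
Then $|g_1|=|g_3|$, contradicting (H1). ∎

## 9. Proof of Theorem 3

**(a)** Apply (∗) in both directions. The two polytopes have the same numbers of vertices and of edges. Proposition 10 makes their vertex sets congruent, and hence also their convex hulls.

**(b)** We use the Legendre–Steinitz theorem; see [RSZ]. It states that the realizations of a 3-polytope with $E$ edges form a semialgebraic manifold of dimension $E+6$.

The generic realizations form a semialgebraic subset, which is dense by Lemma 11. So the nongeneric ones have dimension at most $E+5$. The map sending a realization to its list of squared vertex distances has the six-dimensional congruence classes as fibres. The lists of nongeneric realizations therefore form a semialgebraic set of dimension at most $E-1$.

Fix a type with $E$ edges. Call a realization *exceptional* if all its vertex distances occur among those of some nongeneric convex polytope with $E$ edges. Nongeneric realizations are themselves exceptional.

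There are finitely many types with $E$ edges, and finitely many ways to select one list from another. Hence the exceptional realizations form a semialgebraic set of dimension at most $(E-1)+6$.

Let $P$ be nonexceptional, and let $Q$ be a convex polytope with $\Psi_Q=\Psi_P$. By Theorem 1, $Q$ has $E$ edges. By (∗), its vertex distances include those of $P$. So $Q$ is generic, and (a) applies.

**(c)** By Theorems 2 and 4, it suffices to show that a planar convex body $K$ with the same $\Psi$ as a convex polygon $P$ is a polygon. This step is elementary and may well be known.

For a direction $u$, let $X_u$ be the concave function giving the lengths of the chords parallel to $u$. Write
$$\{X_u\ge r\}=[\alpha_u(r),\beta_u(r)],\qquad\lambda_u=\beta_u-\alpha_u .$$
The area of $K\cap(K+ru)$ is $\int_r^\infty\lambda_u(t)\,dt$, and its integral over $u\in S^1$ is $\Psi_K'(r)/r$.

Take $\varepsilon>0$ smaller than the inradii of $K$ and $P$. On $(0,\varepsilon]$, the function $\alpha_u$ is convex and $\beta_u$ is concave, and $\Psi$ determines $\int\lambda_u(r)\,du$.

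Take $\varepsilon$ also smaller than every distance from a vertex of $P$ to a side not containing it. For $P$, the piecewise affine function $X_u$ then has no breakpoint with value in $(0,\varepsilon]$. So each $\lambda_u$ is affine on that interval.

For $K$, an integral of concave functions is therefore affine. Hence $\lambda_u$, and with it $\alpha_u$ and $\beta_u$, is affine on $(0,\varepsilon]$ for almost every $u$.

Discard also the countably many directions parallel to a segment of $\partial K$. For the remaining $u$, the function $X_u$ rises affinely from $0$ to $\varepsilon$ at each end of its support. It is the difference of a concave and a convex boundary function, so both of these are affine there.

Each of the two support points is thus an endpoint of a maximal boundary segment of length at least $\varepsilon/2$. There are only finitely many such segments. So the support function of $K$ agrees almost everywhere, and hence everywhere, with that of a finite set. Thus $K$ is a polygon. ∎
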